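\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\gen{\mathfrak{g}}
\def\men{\mathfrak{m}}
\def\nen{\mathfrak{n}}
\def\oen{\mathfrak{o}}
\def\osp{\mathfrak{osp}}
\def\spn{\mathfrak{sp}}
\def\gl{\mathfrak{gl}}
\def\god{\mathfrak{g}^{\mathrm{od}}}
\def\gev{\mathfrak{g}^{\mathrm{ev}}}
\def\Vc{\mathcal{V}}
\def\Fc{\mathcal{F}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\Bb{\mathrm{B}^{\bullet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{exas}[equation]{Examples}

\title{Explicit BGG-type resolutions of the higher spin/oscillator modules
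for $\osp(M|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give closed formulas for all differentials in the parabolic BGG resolutions
of four series of simple modules over $\osp(M|2n)$, with $M$ of either parity.
These series contain every simple summand of every tensor power of the
spin/oscillator representation, and all finite-dimensional irreducible
representations of $\oen(M)$, $\spn(2n)$ and $\osp(1|2n)$. Each block of the
differential is, up to an explicit sign, a power of one Pieri operator or a
product of commuting quadratic expressions in two of them. Special cases are the
resolution of Kapranov and Serganova and the J\'ozefiak--Pragacz--Weyman
resolutions of symmetric determinantal and Pfaffian ideals.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{Motivation.}
Let $L=\CC^{m|n}$. Kapranov and Serganova \cite{KS} resolved the spin/oscillator
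module $\Lambda^\bullet(L)$ of $\osp(2m+1|2n)$ by Verma modules for the parabolic
with Levi $\gl(L)$. Their differentials are given by linear algebra formulas
which are functorial in $L$. Their construction treats this one module. They
also point out that for $\spn(2n)$, where the corresponding complex is a
resolution of J\'ozefiak, Pragacz and Weyman \cite{JPW}, the differentials are
difficult to write down.

For other highest weights the \emph{terms} of the resolution are well understood.
The finite-dimensional case is classical \cite{Ko,BGG,Le}; for $\osp(1|2n)$ see
\cite{Co}. The homology of oscillator modules was found in \cite{CKW}, and the
existence of BGG resolutions for such modules follows from super duality
\cite{CLW}. Free resolutions over the nilpotent radical are studied in
\cite{Po,SS}, and the link with determinantal ideals in \cite{EH}.

Less is known about the \emph{maps}. For Lie algebras one can describe singular
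vectors by complex powers of root vectors \cite{MFF} or by products of Shapovalov
elements \cite{Mu}, and there is a general construction which inverts Kostant's
Laplacian \cite{CSS,CD}. Over a polynomial ring the blocks of the differential
are often Pieri maps, and the problem is to choose their scalar factors, cf.\
the appendix of \cite{SV}. We know of no closed functorial formulas for the whole
differential at a general highest weight.

\paragraph{Our result.}
Theorem \ref{thm:main} gives such formulas for four series of modules, denoted
B, D, $\Bb$, C. The resolution has one Verma module for each strict partition.
Let $Y_i$ be the Pieri operator which adds a box to row $i$ of a Young diagram,
normalized as in \S\ref{sec:gen}. A block of the differential either adds $d$
boxes to one row $i$, and is then $\pm Y_i^d$, or adds $d$ boxes to each of two
rows $i<j$. In the second case let $h$ be the axial distance between the ends of
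these rows, and put
\[
T=Y_iY_j+Y_jY_i,\qquad W=(Y_iY_j-Y_jY_i)/h .
\]
For $\oen(2m+1)$ and its super analogues (series B) the block is
\[
\pm\prod_{r=0}^{d-1}\Bigl(T+\bigl(h^2-r(r+1)\bigr)W\Bigr).
\]
For series D it is $\pm W^d$, and for $\Bb$ and C there are products similar to
the first. All signs are explicit, and no scalars remain to be determined.
The module of \cite{KS} is the case $p=1$, $\lambda=\emptyset$ of series B, whose
members are indexed by an integer $p\geq0$ and a diagram $\lambda$ with
$2\lambda_1\leq p$.

Our formulas are written on irreducible summands, and we do not claim a
Chevalley--Eilenberg interpretation like that of \cite{KS}. Highest weights
outside the four series are not treated.

\paragraph{Our method: Pieri operators in two rows.}
The $Y_i$ are a version of Mickelsson's step operators \cite{Mi}; for
$\osp(1|2n)\supset\gl(n)$ see \cite{BV}. Normalizing Pieri maps so that they
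commute over the symmetric algebra is an idea of Olver, see \cite{SW}. The main
new step is the solution of the equations for singular vectors in two rows
(\S\ref{sec:sing}). We then show that the solutions are compatible around every
square of the Bruhat graph, and deduce exactness from Kostant's theorem by an
induction in the spirit of \cite{BGG}.

\paragraph{The tensor category context.}
As in \cite{KS}, everything is a polynomial functor of $L$. This lets us check
statements on purely even or purely odd spaces, and it extends the result to
general tensor categories (\S\ref{sec:tensor}).

\section{Generalities on Young diagrams and Pieri maps}\label{sec:gen}

\paragraph{Conventions.}
We work over $\CC$. Polynomial functors of a superspace $L$ are identified with
sequences of representations of the symmetric groups. They form a semisimple
category, and $\Hom$ means natural transformations. Equalities of morphisms and
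exactness of sequences may be checked on all purely even spaces, or on all purely
odd ones \cite[\S1]{KS}.

Fix a sign $\eps=\pm1$. Let $S_r$ act on $L^{\otimes r}$ so that an adjacent
transposition $s$ acts by $\eps$ times the super flip. For a Young diagram
$\alpha$ with $r$ boxes let $\Gamma_\alpha$ be the irreducible $S_r$-module, and put
\[
\Sigma^\alpha=\Hom_{S_r}(\Gamma_\alpha,L^{\otimes r}).
\]
This is the Schur functor of $\alpha$ if $\eps=1$, and of the transposed diagram
if $\eps=-1$. The \emph{test spaces} are $L=\CC^{N|0}$ if $\eps=1$ and
$L=\CC^{0|N}$ if $\eps=-1$. On them $s$ is the ordinary flip, and $\Sigma^\alpha$
is the irreducible $\gl(N)$-module of highest weight $\alpha$ when $N$ is large.
We denote both the basis of a test space and its weights by $e_1,\dots,e_N$.

\paragraph{Pieri maps.}
The \emph{content} of a box is its column number minus its row number.
The module $\Gamma_\alpha$ has a basis $v_t$, indexed by standard tableaux, in which
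\[
s_kv_t=\delta^{-1}v_t+(1-\delta^{-1})v_{s_kt}.
\]
Here $\delta$ is the content of the box $k+1$ minus that of the box $k$, and
$v_{s_kt}=0$ if $s_kt$ is not standard. This is a rescaling of Young's orthogonal
basis \cite{OV}. The tableaux whose last box is in row $i$ span a copy of
$\Gamma_\beta$, where $\alpha=\beta+\square_i$. Number tensor factors from right
to left. Restriction to $\Gamma_\beta$ then defines the \emph{Pieri map}
\[
\pi_i:\Sigma^{\beta+\square_i}\longrightarrow L\otimes\Sigma^\beta .
\]

A word $w=i_1\cdots i_r$ is \emph{admissible} from $\beta$ if adding boxes to the
rows $i_r,\dots,i_1$, in this order, produces a Young diagram at each step. If the
last diagram is $\alpha$, composing Pieri maps gives
$\pi_w:\Sigma^\alpha\to L^{\otimes r}\otimes\Sigma^\beta$. These maps form a basis
of $\Hom(\Sigma^\alpha,L^{\otimes r}\otimes\Sigma^\beta)$. We put $\pi_w=0$ for
inadmissible $w$. For admissible $ij$ we have
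\begin{equation}\label{eq:exch}
s\,\pi_{ij}=\delta^{-1}\pi_{ij}+(1-\delta^{-1})\pi_{ji},
\end{equation}
where $\delta$ is the content of the later box minus that of the earlier one. The
same holds for any two adjacent letters of a longer word.

For a polynomial functor $V$, let $X$ be the Jucys--Murphy endomorphism of
$L\otimes V$, that is, the sum of the transpositions of the leftmost factor with
the others. Then $X\pi_i$ is $\pi_i$ times the content of the added box.

\begin{lem}\label{lem:strip}
Let $\alpha/\beta$ be a horizontal strip with $r$ boxes. Then all words leading
from $\beta$ to $\alpha$ are admissible, and the $\pi_w$ induce one and the same
nonzero map $\Sigma^\alpha\to (L^{\otimes r})_{S_r}\otimes\Sigma^\beta$.
\end{lem}

\begin{proof}
Admissibility is clear. On coinvariants $s=1$, and $\delta\neq1$ for $i\neq j$.
So \eqref{eq:exch} gives $\pi_{ij}=\pi_{ji}$ there. The common map spans the
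space of all maps, which is nonzero by Pieri's rule.
\end{proof}

\paragraph{Leading coefficients.}
On a large test space choose highest weight vectors $v_\gamma\in\Sigma^\gamma$.
For an equivariant map $f:\Sigma^\alpha\to E\otimes\Sigma^\beta$, let
$\langle f\rangle\in E$ be the coefficient of $v_\beta$ in $f(v_\alpha)$, taken
with respect to the weight decomposition of $\Sigma^\beta$. It has weight
$\alpha-\beta$. It vanishes only if $f=0$, since a highest weight vector of
$E\otimes\Sigma^\beta$ has a nonzero component along $v_\beta$. In particular
$\langle\pi_i\rangle$ is a nonzero multiple of $e_i$. For an admissible word $w$,
let $a(w)\neq0$ be the product of these multiples over the steps of $w$.

\begin{lem}\label{lem:lead}
Let $i<j$ and $h=\beta_i-\beta_j+j-i$, and let $ji$ be admissible from $\beta$. Then
\[
\langle\pi_{ji}\rangle=a(ji)\,(e_j\otimes e_i-h^{-1}e_i\otimes e_j).
\]
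If $ij$ is also admissible, then $a(ij)=(1-h^{-1})\,a(ji)$.
\end{lem}

\begin{proof}
The coefficient of $e_j\otimes e_i$ in $\langle\pi_{ji}\rangle$ is $a(ji)$. If $ij$
is admissible, then $\langle\pi_{ij}\rangle=a(ij)\,e_i\otimes e_j$, because
$\beta+e_i$ is not a weight of $\Sigma^{\beta+\square_j}$. Now compare the
coefficients of $e_j\otimes e_i$ in \eqref{eq:exch}, first for the word $ji$
(where $\delta=-h$) and then for $ij$ (where $\delta=h$).
\end{proof}

\section{Construction of the resolutions: statement of results}

\paragraph{Background on $\osp(M|2n)$.}
Let $L=\CC^{m|n}$ and $\men=L\otimes L^*=\gl(L)$. Put
\[
\god=\osp(2m+1|2n)=\Lambda^2L\oplus L\oplus\men\oplus L^*\oplus\Lambda^2L^*,
\]
and let $\gev=\osp(2m|2n)$ be its subalgebra $\Lambda^2L\oplus\men\oplus\Lambda^2L^*$.
As in \cite[\S5]{KS}, the brackets $L\otimes L\to\Lambda^2L$ and
$L^*\otimes L^*\to\Lambda^2L^*$ are the wedge products, and the bracket
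$L\otimes L^*\to\men$ is twice the identity.

Let $\gen$ be $\god$ or $\gev$. Write $\gen=\overline\nen\oplus\men\oplus\nen$, with
$\Lambda^2L\subset\overline\nen$, and put $A=U(\overline\nen)$. Thus $A$ is
\[
U=U(L\oplus\Lambda^2L)\quad\text{for }\god,\qquad\qquad
R=S^\bullet(\Lambda^2L)\subset U\quad\text{for }\gev .
\]
The subalgebra $R$ is central in $U$. The functor $U$ contains every Schur functor
exactly once, by the PBW theorem and Littlewood's identity \cite[\S3]{KS}.

Fix an integer $p\geq0$. Let $\CC_t$ be the character $t\cdot\operatorname{str}$
of $\men$, and put
\[
V_\alpha=\Ind_{\men\oplus\nen}^{\gen}\bigl(\Sigma^\alpha\otimes\CC_{-\eps p/2}\bigr)
=A\otimes\Sigma^\alpha .
\]
The Verma module $R\otimes\Sigma^\alpha$ of $\gev$ is a $\gev$-submodule of the
Verma module $V=U\otimes\Sigma^\alpha$ of $\god$. Let $y:L\otimes V\to V$ be the
action of $L$. Let $z:V\to L\otimes V$ be $\eps$ times the transpose of the action
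of $L^*$. Then $z$ kills $1\otimes\Sigma^\alpha$, and the bracket of $L$ with
$L^*$ gives
\begin{equation}\label{eq:zy}
z\circ y=\eps\,(1\otimes y)\,s\,(1\otimes z)-(2X-p)\qquad\text{on }L\otimes V .
\end{equation}
Indeed, the transposed action of $\men$ is the endomorphism $\eps(X-p/2)$ of
$L\otimes V$. By induction on the degree, \eqref{eq:zy} shows that $z$ is a
morphism of polynomial functors. The transposed action of $\Lambda^2L^*$ is
$(1-\eps s)(1\otimes z)z$, up to a nonzero scalar.

Call $\phi\in\Hom(\Sigma^\gamma,V_\alpha)$ \emph{singular} if its image is killed
by $\nen$. The $A$-linear extension $V_\gamma\to V_\alpha$ of a singular $\phi$ is
$\gen$-linear.

\paragraph{The four series.}
Let $\Fc_\lambda$ be the simple quotient of $V_\lambda$, or zero if
$\Sigma^\lambda(L)=0$. The maximal proper submodule of $V_\lambda$ is graded by
the identity element of $\men$. Its part of degree $r$ is the kernel of the
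transposed action of $U(\nen)_r$, a natural map to
$L^{\otimes r}\otimes\Sigma^\lambda$. So $\Fc_\lambda$ is a polynomial functor
of $L$. We consider the following cases.
\[
\begin{array}{c|c|c|c|c|l}
\text{series}&\gen&\eps&\gen\text{ on test spaces}&\theta&\text{condition}\\ \hline
\mathrm B&\god&1&\oen(2N+1)&1/2&2\lambda_1\leq p\\
\mathrm D&\gev&1&\oen(2N)&1&\lambda_1+\lambda_2\leq p\\
\Bb&\god&-1&\osp(1|2N)&1/2&p\text{ even},\ 2\lambda_1\leq p\\
\mathrm C&\gev&-1&\spn(2N)&0&p\text{ even},\ 2\lambda_1\leq p
\end{array}
\]
Put
\[
x_i(\alpha)=\alpha_i-i+\theta-p/2 .
\]
On a test space take as simple roots the $e_a-e_{a+1}$, together with $-e_1$
(B, $\Bb$), $-e_1-e_2$ (D) or $-2e_1$ (C). Then $(x_1(\alpha),\dots,x_N(\alpha))$
is the highest weight of $V_\alpha$ plus $\rho$. The condition in the table says
precisely that $\Fc_\lambda$ is finite-dimensional on large test spaces.

\paragraph{The terms of the resolution.}
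Fix a series and a pair $(\lambda,p)$ satisfying its condition. Put
$c_k=-x_k(\lambda)$. Then $c_1<c_2<\cdots$, and $c_k+c_l>0$ for $k\neq l$.
Outside series D we also have $c_1>0$.

For a strict partition $\nu=(\nu_1>\dots>\nu_l>0)$ define a finite set $I_\nu$ as
follows. In series B, $\Bb$, C it is $\{\nu_1,\dots,\nu_l\}$. In series D it is
$\{\nu_1+1,\dots,\nu_l+1\}$, with $1$ adjoined if $l$ is odd. Let $\lambda[\nu]$ be
the Young diagram whose sequence $x_1>x_2>\cdots$ consists of the numbers
\[
c_k\quad(k\in I_\nu),\qquad\qquad -c_k\quad(k\notin I_\nu).
\]
Thus $\lambda[\emptyset]=\lambda$. Strict partitions index the minimal coset
representatives in an infinite Weyl group, which is how these diagrams arise in
\cite{CKW}.

We say that $\nu$ \emph{covers} $\mu$ if both are strict and $\nu$ is obtained by
increasing one part $\mu_i\geq0$ by $1$. In that case put
\[
\sgn(\nu,\mu)=(-1)^{\mu_1+\dots+\mu_{i-1}},\qquad
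\beta=\lambda[\mu],\qquad\alpha=\lambda[\nu].
\]
Let $k=\mu_i$ in series B, $\Bb$, C, and $k=\mu_i+1$ in series D. The passage from
$x(\beta)$ to $x(\alpha)$ is of one of two kinds.
\begin{itemize}
\item[(a)] If $k=0$, then $x_i$ changes from $-c_1$ to $c_1$. This adds $d=2c_1$
boxes to row $i$.
\item[(b)] If $k>0$, put $j=i+k$, $c'=c_{k+1}$ and $c=c_k$. There is one exception:
$c=-c_1$ in series D when $k=1$ and $i$ is odd. Then $(x_i,x_j)$ changes from
$(c,-c')$ to $(c',-c)$. This adds $d=c'-c$ boxes to each of the rows $i$ and $j$.
The difference $h=x_i-x_j=c+c'$ is the same for $\alpha$ and $\beta$.
\end{itemize}
All these data depend only on $i$ and $\mu_i$. Outside series D, each moving entry
runs through a closed interval containing no other entry of $x(\beta)$, and in (b)
the two intervals are disjoint. So $\alpha/\beta$ is then a horizontal strip.

\paragraph{An explicit construction of the differentials.}
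For $\phi\in\Hom(\Sigma^\gamma,U\otimes\Sigma^\beta)$ put
\[
Y_i\phi=y\circ(1\otimes\phi)\circ\pi_i\ \in\
\Hom(\Sigma^{\gamma+\square_i},U\otimes\Sigma^\beta),
\]
and $Y_i\phi=0$ if $\gamma+\square_i$ is not a Young diagram. Let
$\one:\Sigma^\beta\to U\otimes\Sigma^\beta$ be the inclusion of the generators.
Thus $Y_{i_1}\cdots Y_{i_r}\one$ is $\pi_{i_1\cdots i_r}$ followed by the
multiplication $L^{\otimes r}\to U$. For $i<j$ put
\[
T=Y_iY_j+Y_jY_i,\qquad W=(Y_iY_j-Y_jY_i)/h,
\]
where $h=x_i(\gamma)-x_j(\gamma)$ when the operator is applied to a map with source
$\Sigma^\gamma$.

Define $\Theta_{\nu\mu}:\Sigma^\alpha\to U\otimes\Sigma^\beta$ to be $Y_i^d\one$ in
case (a). In case (b) define
\begin{equation}\label{eq:theta}
\Theta_{\nu\mu}=
\begin{cases}
\prod_{r=0}^{d-1}\bigl(T+(h^2-r(r+1))W\bigr)\,\one&\text{in series B},\\[3pt]
W^d\,\one&\text{in series D},\\[3pt]
\prod_{r=0}^{d-1}\bigl(T+(2r+1-d)W\bigr)\,\one&\text{in series }\Bb,\\[3pt]
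\prod_{r=0}^{d-1}\bigl(T+(2r+2-d)W\bigr)\,\one&\text{in series C}.
\end{cases}
\end{equation}
The factors commute (\S\ref{sec:sing}). Here is the main result.

\begin{thm}\label{thm:main}
Let $(\lambda,p)$ belong to one of the four series, and let $m,n\geq0$. Put
\[
\Vc^{-q}=\bigoplus_{\nu\ \mathrm{strict},\ |\nu|=q}V_{\lambda[\nu]} .
\]
The map $\Theta_{\nu\mu}$ takes values in $V_{\lambda[\mu]}$. Let
$\partial:\Vc^{-q}\to\Vc^{-q+1}$ be the $A$-linear map given on the generators of
$V_{\lambda[\nu]}$ by
\[
\partial=\sum_{\mu\ \text{covered by}\ \nu}\sgn(\nu,\mu)\,\Theta_{\nu\mu}.
\]
Then $\partial$ is $\gen$-linear, and
\[
\cdots\longrightarrow\Vc^{-2}\overset{\partial}{\longrightarrow}\Vc^{-1}
\overset{\partial}{\longrightarrow}\Vc^{0}\longrightarrow\Fc_\lambda\longrightarrow0
\]
is an exact complex. Over $A$ it is the minimal free resolution of $\Fc_\lambda$.
\end{thm}

\begin{exas}
(a) \emph{Fock modules.} In series B with $\lambda=\emptyset$ we have
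$c_k=k+(p-1)/2$, and $\Fc_\emptyset$ is the parastatistics Fock module of order $p$.
The blocks are
\[
Y_i^{p+1}\qquad\text{and}\qquad(h+1)Y_iY_j-(h-1)Y_jY_i,\quad h=2k+p .
\]
For $p=1$ the module is $\Lambda^\bullet(L)$. By the uniqueness of minimal
resolutions, the complex is then isomorphic to that of \cite{KS}.

(b) \emph{Tensor powers.} The module $\Lambda^\bullet(L)^{\otimes p}$ is a direct
sum of modules $\Fc_\lambda$ of series B over $\god$, and of series D over $\gev$.
Indeed, its $\nen$-invariants form a polynomial functor $\bigoplus\Sigma^\lambda$.
The induced map $\bigoplus V_\lambda\to\Lambda^\bullet(L)^{\otimes p}$ gives the
decomposition on test spaces, by complete reducibility, and hence in general.

(c) \emph{Finite-dimensional modules.} Every finite-dimensional irreducible module
over $\oen(2N+1)$, $\oen(2N)$ ($N\geq2$), $\osp(1|2N)$ or $\spn(2N)$ is an
$\Fc_\lambda$ on a test space. If its highest weight is $(\omega_1,\dots,\omega_N)$,
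take $p=-2\omega_N$ and $\lambda_i=\omega_i-\omega_N$.

(d) \emph{Symmetric determinantal ideals.} Take series D, $\lambda=\emptyset$ and
$m=0$. Then $R$ is the coordinate ring of symmetric $n\times n$ matrices. Since
$\lambda[(1)]=(p+1,p+1)$, the module $\Fc_\emptyset$ is its quotient by the minors
of size $p+1$. So $\Vc^\bullet$ is the resolution of \cite{JPW}. Its blocks are
$W^{p+1}$ if $k=1$ and $i$ is odd, and $W$ otherwise.

(e) \emph{Pfaffian ideals.} Take series C, $\lambda=\emptyset$ and $n=0$. Then
$\Fc_\emptyset$ is the quotient of the coordinate ring of skew-symmetric
$m\times m$ matrices by the Pfaffians of size $p+2$. The blocks are $Y_i^{p+2}$
and $T+W$.
\end{exas}

In \S\ref{sec:exact} we deduce Theorem \ref{thm:main} from the next result, which
is proved independently in \S\ref{sec:sing}.

\begin{thm}\label{thm:sing}
Let $\nu$ cover $\mu$. Then $\Theta_{\nu\mu}$ takes values in $V_{\lambda[\mu]}$, and
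every singular element of $\Hom(\Sigma^{\lambda[\nu]},V_{\lambda[\mu]})$ is a
multiple of $\Theta_{\nu\mu}$.
\end{thm}

\section{Proof of exactness}\label{sec:exact}

\paragraph{The homology.}

\begin{prop}\label{prop:tor}
We have $\Tor_q^A(\CC,\Fc_\lambda)\simeq\bigoplus_{|\nu|=q}\Sigma^{\lambda[\nu]}$.
\end{prop}

\begin{proof}
Both sides are polynomial functors, so we may use large test spaces. There
$\Fc_\lambda$ is finite-dimensional, say of highest weight $\omega$. Kostant's
theorem \cite{Ko} states that $H_q(\overline\nen,\Fc_\lambda)$ is the sum of the
irreducible $\men$-modules of highest weights $w(\omega+\rho)-\rho$. Here $w$ runs
over the elements of length $q$ in the Weyl group for which this weight is
$\men$-dominant.

For $\osp(1|2N)$, the corresponding statement for the Borel subalgebra is
\cite[Theorem 1]{Co}. The parabolic one follows from the Hochschild--Serre spectral
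sequence. In an $\men$-dominant weight that sequence has a single column, by
Kostant's theorem for $\gl(N)$.

The elements $w$ in question change the signs of the $x_k(\lambda)$ for $k$ in a set
$I$, of even size in series D, and then sort. The length of $w$ is $\sum_{k\in I}k$,
or $\sum_{k\in I}(k-1)$ in series D. For $I=I_\nu$ this is $|\nu|$.
\end{proof}

\begin{lem}\label{lem:cont}
If $\lambda[\mu]\subset\lambda[\nu]$, then $\mu\subset\nu$.
\end{lem}

\begin{proof}
Let $k\geq1$. The number of parts of $\nu$ which are $\geq k$ equals the number of
entries of $x(\lambda[\nu])$ which are $\geq c_k$, or $\geq c_{k+1}$ in series D.
This number can only increase when the diagram is enlarged.
\end{proof}

\paragraph{The squares.}
We keep the notation $\Theta_{\nu\mu}$ for the $A$-linear extension.

\begin{prop}\label{prop:square}
Let $\nu$ cover both $\mu$ and $\mu'\neq\mu$, and put $\kappa=\mu\cap\mu'$. Some
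linear functional on $\Hom(\Sigma^{\lambda[\nu]},V_{\lambda[\kappa]})$ takes the
same nonzero value on $\Theta_{\mu\kappa}\circ\Theta_{\nu\mu}$ and on
$\Theta_{\mu'\kappa}\circ\Theta_{\nu\mu'}$.
\end{prop}

\begin{proof}
Opposite sides of the square carry the same data. Denote the two sets of data by
$(i,k,d,\dots)$ and $(i',k',d',\dots)$, with $i<i'$. Strictness gives $k\geq k'+2$
and $i'+k'<i+k$. So the first move takes place in $[c_k,c_{k+1}]$ and its negative,
and the second inside $[-c_{k'+1},c_{k'+1}]$. These three intervals are disjoint.

\emph{Series B, $\Bb$, C.} Here $\lambda[\nu]/\lambda[\kappa]$ is a horizontal strip.
The algebra $\bigoplus_r(L^{\otimes r})_{S_r}$ is the symmetric or the exterior
algebra of $L$. Commutators of generators are central in it, so it is a quotient of
$U$. Each composite is a linear combination of words in the $Y$'s applied to $\one$.
By Lemma \ref{lem:strip}, all these words have the same nonzero image over this
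quotient. The sum of the coefficients is $2$ in each factor $T+\gamma W$, so it is the
same power of $2$ for both composites. Hence the two composites have the same
nonzero image.

\emph{Series D.} Here $i<i'<j'<j$. Work on a large test space. By \eqref{eq:exch},
$W$ is induced by $-(h+1)^{-1}(1-s)\pi_{ji}$, so its coefficients lie in $R$.
Lemma \ref{lem:lead} gives $\langle W\one\rangle=a(ji)h^{-1}[e_i,e_j]$. The only
monomial of weight $d(e_i+e_j)$ in $R$ is $[e_i,e_j]^d$. Therefore only highest
weight vectors contribute at the intermediate steps of $\langle W^d\one\rangle$, and
\begin{equation}\label{eq:leadW}
\langle W^d\one\rangle=a(w)\,h^{-d}\,[e_i,e_j]^d,\qquad w=(ji)^d .
\end{equation}
Put $w'=(j'i')^{d'}$. Our functional is the coefficient of
$[e_i,e_j]^d[e_{i'},e_{j'}]^{d'}$ in $\langle\,\cdot\,\rangle$.

In either composite, the map applied first contributes a divisor of this monomial, of
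degree $d$ or $d'$. Suppose it is not the pure power belonging to that map. Then the
weight of the remaining vector differs from the highest weight of the intermediate
Schur module by a nonzero multiple of $(e_i-e_{i'})-(e_{j'}-e_j)$. This is impossible,
as no such multiple is a sum of positive roots. So the functional takes the values
\[
a(ww')\,h^{-d}h'^{-d'}\qquad\text{and}\qquad a(w'w)\,h^{-d}h'^{-d'} .
\]

It remains to see that $a(ww')=a(w'w)$. Shift contents by a constant, so that the box
added when an entry moves from $x$ to $x+1$ has content $x+\frac12$. Let $u$ run over
the contents added by $w$ in row $i$. Those added in row $j$ are the $-u$. Let $v$ run
over all contents added by $w'$; this multiset is invariant under $v\mapsto-v$. All
shuffles of $w$ and $w'$ are admissible, and $u\pm v\geq2$. Moving $w$ past $w'$ one
letter at a time and using Lemma \ref{lem:lead}, we get
\[
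\frac{a(ww')}{a(w'w)}=\prod_{u,v}\frac{1-(u-v)^{-1}}{1-(u+v)^{-1}}=1 .\qedhere
\]
\end{proof}

\paragraph{The induction.}
We prove Theorem \ref{thm:main} for polynomial functors; it then holds for every $L$.
Let $A_+$ be the augmentation ideal of $A$, and put $K_{-1}=\Fc_\lambda$. We show by
induction on $q$ that the map out of $\Vc^{-q}$ has the following properties. It is
$\gen$-linear, its image is the kernel $K_{q-1}$ of the previous map, and it induces
an isomorphism
\[
\Vc^{-q}/A_+\Vc^{-q}\simeq K_{q-1}/A_+K_{q-1}.
\]
This is clear for $q=0$. Assume it up to $q$, and let $K=K_q\subset\Vc^{-q}$. The long
exact sequences of $\Tor$ and Proposition \ref{prop:tor} give
\[
K/A_+K\simeq\Tor^A_{q+1}(\CC,\Fc_\lambda)\simeq
\bigoplus_{|\nu|=q+1}\Sigma^{\lambda[\nu]} .
\]
By the graded Nakayama lemma, a lift of this sum generates $K$. So every diagram
occurring in $A_+K$, in $L\otimes K$ or in $L^{\otimes2}\otimes K$ strictly contains
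some $\lambda[\nu]$ with $|\nu|=q+1$. By Lemma \ref{lem:cont} these $\lambda[\nu]$ are
pairwise incomparable. Hence none of them occurs in those three functors.

Fix $\nu$ with $|\nu|=q+1$. We have just seen that $\Sigma^{\lambda[\nu]}$ occurs in
$K$ exactly once. Its inclusion $\xi$ is singular, because $K$ is a $\gen$-submodule
and there are no nonzero maps from $\Sigma^{\lambda[\nu]}$ to $L\otimes K$ or
$L^{\otimes2}\otimes K$. The component of $\xi$ in $V_{\lambda[\mu]}$ vanishes unless
$\lambda[\mu]\subset\lambda[\nu]$, which forces $\nu$ to cover $\mu$. Theorem
\ref{thm:sing} now gives
\[
\xi=\sum_{\mu\text{ covered by }\nu}t_\mu\Theta_{\nu\mu},\qquad t_\mu\in\CC .
\]

Suppose $\nu$ covers $\mu$ and $\mu'\neq\mu$. These are the only strict partitions
strictly between $\kappa=\mu\cap\mu'$ and $\nu$. Apply the functional of Proposition
\ref{prop:square} to the component of $\partial\xi=0$ in $V_{\lambda[\kappa]}$. We get
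\[
t_\mu\sgn(\mu,\kappa)+t_{\mu'}\sgn(\mu',\kappa)=0 .
\]
By the definition of the signs, the numbers $\sgn(\nu,\mu)$ satisfy the same relation.
So $t_\mu=t\cdot\sgn(\nu,\mu)$ for all $\mu$, with one constant $t\neq0$.

Thus $\partial$ equals $\xi/t$ on the generators of $V_{\lambda[\nu]}$. It follows that
$\partial:\Vc^{-q-1}\to\Vc^{-q}$ is $\gen$-linear, maps into $K$, and induces an
isomorphism onto $K/A_+K$ modulo $A_+$. Its image is therefore $K$. This completes the
induction and the proof of Theorem \ref{thm:main}, given Theorem \ref{thm:sing}.\qed

\section{Singular vectors and $\gen$-linearity of the differentials}\label{sec:sing}

We now prove Theorem \ref{thm:sing}. As before, $\alpha=\lambda[\nu]$ and
$\beta=\lambda[\mu]$.

\paragraph{The one-dimensional cases.}
On a large test space, $\langle\,\cdot\,\rangle$ embeds $\Hom(\Sigma^\alpha,V_\beta)$
into the space of weight $\alpha-\beta$ in $A$. In case (a) this space is spanned by
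$e_i^d$, and in series D by $[e_i,e_j]^d$. In both cases $\Theta_{\nu\mu}\neq0$, by
Lemma \ref{lem:strip} and by \eqref{eq:leadW}.

We saw that $W$ has coefficients in $R$ in series D. In case (a) of series C the number
$d$ is even, and $Y_i^2$ is induced by $\frac12(1-\eps s)\pi_{ii}$, so it also has
coefficients in $R$. This proves the theorem in these cases.

\paragraph{Relations in two rows.}
There remains case (b) in series B, $\Bb$, C. In all three we compute in the
$\god$-module $V=U\otimes\Sigma^\beta$. Put
\[
H_{a,b}=\Hom(\Sigma^{\beta+a\square_i+b\square_j},V),\qquad0\leq a,b\leq d .
\]
All these shapes are Young diagrams, as $\alpha/\beta$ is a horizontal strip. The
identities below are used only within this range.

On $H_{a,b}$ let $h=x_i-x_j$. Let $\tau$ be the sum of the contents of the next boxes in
rows $i$ and $j$, minus $p$. In an operator identity, $h$ and $\tau$ are evaluated on
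the element to which the whole expression is applied. On $H_{l,l}$ we have $h=c+c'$ and
\begin{equation}\label{eq:sigma}
\tau=\sigma+2l+1,\qquad
\sigma=\begin{cases}-d&\text{in series B and }\Bb,\\ 1-d&\text{in series C}.\end{cases}
\end{equation}
Each identity has a \emph{mirror}, obtained by exchanging $i$ with $j$ and replacing $h$
by $-h$. This operation fixes $T$, $W$ and $\tau$. Put
\[
P=Y_iY_j=\tfrac12(T+hW),\qquad Q=Y_jY_i=\tfrac12(T-hW).
\]

\begin{lem}\label{lem:WY}
We have $WY_i=\eps Y_iW$ and $WY_j=\eps Y_jW$.
\end{lem}

\begin{proof}
Let $s'$ and $s''$ transpose the left and the right pair of factors in $L^{\otimes3}$.
Commutators are central in $U$. So the multiplication $L^{\otimes3}\to U$ kills
$(1-s's'')u$ whenever $s'u=-\eps u$. By \eqref{eq:exch}, the element
$\pi_{iji}-\pi_{jii}$ is anti-invariant under $s'$, the element $\pi_{iij}$ is
invariant, and
\begin{align*}
s's''(\pi_{iji}-\pi_{jii})&=\frac{h+1}{h}\,(\pi_{iij}-\pi_{iji}),\\
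(1-s's'')\pi_{iij}&=\frac{h-1}{h(h+1)}\,\bigl((h+1)\pi_{iij}-\pi_{iji}-h\,\pi_{jii}\bigr).
\end{align*}
Use the first formula if $\eps=1$. Use the second if $\eps=-1$, noting that $h\neq1$
since $iij$ is admissible. In both cases
\[
\frac{Y_iY_jY_i-Y_jY_iY_i}{h+1}=\eps\,\frac{Y_iY_iY_j-Y_iY_jY_i}{h}.
\]
This is the first assertion, and the second is its mirror.
\end{proof}

In particular $W$ commutes with $P$ and $Q$, hence with $T$. Moreover
\begin{equation}\label{eq:move}
QY_j=Y_jP,\qquad PY_j=Y_j\bigl(P+\eps(h-1)W\bigr),
\end{equation}
and the mirrors hold. So a linear combination of $T$ and $W$ can be moved to the right
past any $Y$, and it remains such a combination. A word containing both letters has a
factor $P$ or $Q$, and words span the spaces $H_{a,b}$. By induction, the elements of
$H_{l,l}$, $H_{l-1,l}$ and $H_{l,l-1}$ can therefore be written as
\[
F\one,\qquad Y_jG\one,\qquad Y_iG\one,
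\]
respectively. Here $F$ and $G$ are homogeneous polynomials in $T,W$ of degrees $l$ and
$l-1$.

These expressions are unique. Indeed, the skew Schur functor attached to $H_{a,b}$ is
$\Sigma^{(a)}\otimes\Sigma^{(b)}$. It has $\min(a,b)+1$ irreducible summands, and each
occurs once in $U$. So $\dim H_{a,b}=\min(a,b)+1$.

\paragraph{Lowering operators.}
For $\psi\in\Hom(\Sigma^\gamma,V)$ define $Z_r\psi\in\Hom(\Sigma^{\gamma-\square_r},V)$ by
\[
z\circ\psi=\sum_r(1\otimes Z_r\psi)\circ\pi_r .
\]
Every diagram occurring in $V$ contains $\beta$. So only $Z_i$ and $Z_j$ can be nonzero on
$H_{a,b}$. Apply \eqref{eq:zy} to $(1\otimes\psi)\pi_t$, where $t\in\{i,j\}$, and expand
$s\pi_{tr}$ by \eqref{eq:exch} with $\delta=x_t(\gamma)-x_r(\gamma)+1$. This gives
\begin{equation}\label{eq:ZY}
Z_iY_i=\eps Y_iZ_i+\frac{\eps}{h+1}Y_jZ_j-(\tau+h),\qquad
Z_iY_j=\frac{\eps h}{h-1}Y_jZ_i,
\end{equation}
and the mirrors. Using these relations twice, we find
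\begin{align*}
Z_iP&=\frac{h}{h-1}PZ_i-\frac{1}{h(h-1)}QZ_i+\frac1hY_j^2Z_j
-\Bigl(\tau+h+\eps\frac{\tau-h}{h}\Bigr)Y_j,\\
Z_iQ&=\frac{h+1}{h}QZ_i+\frac1hY_j^2Z_j-\eps\frac{(h+1)(\tau+h)}{h}Y_j .
\end{align*}

For a form $F$ of degree $l\leq d$, define forms $F_i,F_j$ of degree $l-1$ by
\[
Z_iF\one=Y_jF_i\one,\qquad Z_jF\one=Y_iF_j\one .
\]
For $l<d$, the last two operator identities and \eqref{eq:move} give
\begin{equation}\label{eq:rec}
\begin{aligned}
(PF)_i&=\Bigl(\frac{h+1}{h}P+\eps hW\Bigr)F_i+\frac1hQF_j
-\Bigl(\tau+h+\eps\frac{\tau-h}{h}\Bigr)F,\\
(QF)_i&=\frac{h+1}{h}PF_i+\frac1hQF_j-\eps\frac{(h+1)(\tau+h)}{h}F,
\end{aligned}
\end{equation}
where $\tau=\sigma+2l+1$. Put
\[
F_+=\tfrac12(F_i+F_j),\qquad F_-=\tfrac h2(F_i-F_j).
\]
Then $F\one$ is singular for $\god$ if and only if $F_+=F_-=0$.

\paragraph{Series B.}
Let $\eps=1$ and $\Delta=T+h^2W$. The formulas \eqref{eq:rec} and their mirrors become
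\begin{align*}
(WF)_+&=WF_+, & (\Delta F)_+&=\Delta F_++2WF_--2\tau F,\\
(WF)_-&=WF_-+2F, & (\Delta F)_-&=2\Delta F_++(\Delta+2W)F_--2\tau F .
\end{align*}
Put $F^{(l)}=\prod_{r=0}^{l-1}(\Delta-r(r+1)W)$ and $b_l=-2l(\sigma+l)$. We claim that
\begin{equation}\label{eq:Bclaim}
F^{(l)}_+=b_lF^{(l-1)},\qquad F^{(l)}_-=l\,b_lF^{(l-1)} .
\end{equation}
For $l=0$ all four expressions are to be read as zero. Assume the claim for $l$, and
recall that $F^{(l)}=(\Delta-l(l-1)W)F^{(l-1)}$ for $l\geq1$. Then
\begin{align*}
F^{(l+1)}_+&=b_l\bigl(\Delta-l(l+1)W+2lW\bigr)F^{(l-1)}-2\tau F^{(l)}\\
&=(b_l-2\tau)F^{(l)},\\
F^{(l+1)}_-&=b_l\bigl((l+2)\Delta+l(2-l(l+1))W\bigr)F^{(l-1)}-2\bigl(\tau+l(l+1)\bigr)F^{(l)}\\
&=\bigl((l+2)b_l-2\tau-2l(l+1)\bigr)F^{(l)} .
\end{align*}
With $\tau=\sigma+2l+1$, the two scalars are $b_{l+1}$ and $(l+1)b_{l+1}$. This proves
\eqref{eq:Bclaim}. Since $\sigma=-d$, we have $b_d=0$. So
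$\Theta_{\nu\mu}=F^{(d)}\one$ is singular.

For uniqueness, let $F=W^rG$ with $r\geq1$ and $G$ not divisible by $W$. Then
$F_-=W^rG_-+2rW^{r-1}G\neq0$. So the singular forms of degree $d$ meet the hyperplane of
multiples of $W$ only in $0$. They therefore span a line.

\paragraph{Series $\Bb$.}
Let $\eps=-1$. Now \eqref{eq:rec} and the mirrors become
\begin{equation}\label{eq:recminus}
\begin{aligned}
(WF)_+&=-WF_+-2F, & (TF)_+&=TF_+,\\
(WF)_-&=-WF_--2(\tau+1)F,\quad & (TF)_-&=2TF_++(T+2W)F_-+2\tau F .
\end{aligned}
\end{equation}
For $F=F(T,W)$ of degree $l$, the solution of these recursions is
\begin{align*}
WF_+&=F(T,-W)-F,\\
W^2F_-&=\bigl(T+(\sigma+1)W\bigr)F(T+2W,-W)-T\,F(T,-W)-(\sigma+2l+1)WF .
\end{align*}
Indeed, both right hand sides vanish for $F=1$, and they transform according to
\eqref{eq:recminus} when $F$ is multiplied by $T$ or by $W$.

Take $l=-\sigma$. Then $F\one$ is singular for $\god$ if and only if $F$ is even in $W$ and
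\[
\bigl(T+(1-l)W\bigr)\,F(T+2W,W)=\bigl(T+(1+l)W\bigr)\,F(T,W).
\]
The form
\[
E_l=\prod_{r=0}^{l-1}\bigl(T+(2r+1-l)W\bigr)
\]
has both properties. The ratio of two nonzero solutions is a rational function of $T/W$
with period $2$, hence a constant. In series $\Bb$ we have $l=d$ and
$\Theta_{\nu\mu}=E_d\one$, which proves the theorem for this series.

\paragraph{Series C.}
Here $\eps=-1$ and $\sigma=1-d$. Write $\Theta=\Theta_{\nu\mu}$. It is nonzero, being given
by a nonzero form. We check three things.

\emph{$\Theta$ takes values in $R\otimes\Sigma^\beta$.} Put $\Pi=T+W$. The factors of
$\Theta$ are $\Pi+(2r+1-d)W$, so $\Theta$ is a polynomial in $\Pi$ and $W^2$ applied to
$\one$. The operator $\Pi$ is induced by $(1+s)\pi_{ij}$, so its coefficients are
commutators. The same is true of $Y_i^2$ and $Y_j^2$. By \eqref{eq:move} and its mirror,
\[
Y_i^2Y_j^2=P(Q+W),\qquad Y_j^2Y_i^2=Q(P+W).
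\]
Hence $hW^2=Y_i^2Y_j^2-Y_j^2Y_i^2$ also has coefficients in $R$.

\emph{$\Theta$ is singular for $\gev$.} We have $\Theta=(T+dW)\psi$ with
$\psi=E_{d-1}\one$. By the previous paragraph $Z_i\psi=Z_j\psi=0$, and $\tau=d$ on $\psi$
by \eqref{eq:sigma}. So \eqref{eq:recminus} gives
\[
Z_i\Theta=-\frac{2d(h+d)}{h}\,Y_j\psi,\qquad
Z_j\Theta=-\frac{2d(h-d)}{h}\,Y_i\psi .
\]
By \eqref{eq:ZY} we get $Z_i^2\Theta=Z_j^2\Theta=0$ and
\[
Z_jZ_i\Theta=\frac{2d(d^2-h^2)}{h}\,\psi=-Z_iZ_j\Theta .
\]
Thus $(1\otimes z)z\Theta$ is a multiple of $(1\otimes1\otimes\psi)(\pi_{ij}-\pi_{ji})$.
By \eqref{eq:exch} this is killed by $1+s=1-\eps s$, as required.

\emph{Singular elements are unique up to a scalar.} Pass to a large test space, where
$\gev=\spn(2N)$. The highest weights of $V_\beta$ and $V_\alpha$ are $w\cdot\omega$ and
$w'\cdot\omega$ for the shifted action of the Weyl group. Here $\omega$ is dominant
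integral and $\ell(w')=\ell(w)+1$. The dimension of the space of singular elements is at
most the multiplicity of the simple module of highest weight $w'\cdot\omega$ in the Borel
Verma module $M(w\cdot\omega)$.

By Jantzen's sum formula, this multiplicity is at most the sum of the multiplicities of
the same simple module in the $M(tw\cdot\omega)$, where $t$ runs over the reflections with
$\ell(tw)>\ell(w)$. By strong linkage only $tw=w'$ can contribute, and it contributes $1$.
See \cite[Ch.~5]{Hu} for both facts.

This finishes the proof of Theorem \ref{thm:sing}, and with it that of Theorem
\ref{thm:main}.\qed

\section{Tensor categories}\label{sec:tensor}

Let $\mathcal T$ be a $\CC$-linear abelian symmetric monoidal category with countable
direct sums, whose tensor product is exact and preserves these sums. Let $L$, $L_*$ be
objects equipped with a pairing from $L_*\otimes L$ to the unit object. The Lie algebra
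$\god$ in $\mathcal T$, with $L_*$ in place of $L^*$, is defined in \cite[\S5]{KS}. It
contains $\gev$ as before.

\begin{prop}
Evaluate the polynomial functors $\Vc^{-q}$ and $\Fc_\lambda$ at $L$. Then the formulas
of Theorem \ref{thm:main} give a resolution of the $\gen$-module $\Fc_\lambda(L)$ in
$\mathcal T$.
\end{prop}

\begin{proof}
The action of $\overline\nen$ and the transposed actions of $\men$ and $\nen$ are morphisms
of polynomial functors, so they can be evaluated at $L$. Contracting with the pairing
defines the action of $\gen$. Each module axiom, and the $\gen$-linearity of each map, is
the contraction of an identity between morphisms of polynomial functors. These identities
hold because they hold on vector spaces. Finally, the augmented complex is exact in the
semisimple category of polynomial functors. It is therefore split, and it stays exact
after evaluation.
\end{proof}

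\begin{thebibliography}{CKW}

\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand, S.~I. Gelfand. Differential operators
on the base affine space and a study of $\gen$-modules. In: \emph{Lie Groups and Their
Representations}, Halsted, 1975, 21--64.

\bibitem[BV]{BV} A.~K. Bisbo, J. Van der Jeugt. Bases for infinite dimensional simple
$\osp(1|2n)$-modules respecting the branching $\osp(1|2n)\supset\gl(n)$. arXiv:2201.02438.

\bibitem[CD]{CD} D. Calderbank, T. Diemer. Differential invariants and curved
Bernstein--Gelfand--Gelfand sequences. \emph{J. Reine Angew. Math.} 537 (2001).

\bibitem[CSS]{CSS} A. \v{C}ap, J. Slov\'ak, V. Sou\v{c}ek. Bernstein--Gelfand--Gelfand
sequences. \emph{Ann. of Math.} 154 (2001).

\bibitem[CKW]{CKW} S.-J. Cheng, J.-H. Kwon, W. Wang. Kostant homology formulas for
oscillator modules of Lie superalgebras. arXiv:0901.0247.

\bibitem[CLW]{CLW} S.-J. Cheng, N. Lam, W. Wang. Super duality and irreducible characters
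of ortho-symplectic Lie superalgebras. \emph{Invent. Math.} 183 (2011).

\bibitem[Co]{Co} K. Coulembier. Homological algebra for $\osp(1/2n)$. arXiv:1307.1322.

\bibitem[EH]{EH} T. Enright, M. Hunziker. Resolutions and Hilbert series of determinantal
varieties and unitary highest weight modules. \emph{J. Algebra} 273 (2004).

\bibitem[Hu]{Hu} J. Humphreys. \emph{Representations of Semisimple Lie Algebras in the BGG
Category $\mathcal O$}. Amer. Math. Soc., 2008.

\bibitem[JPW]{JPW} T. J\'ozefiak, P. Pragacz, J. Weyman. Resolutions of determinantal
varieties and tensor complexes associated with symmetric and antisymmetric matrices.
\emph{Ast\'erisque} 87--88 (1981), 109--189.

\bibitem[KS]{KS} M. Kapranov, V. Serganova. An explicit BGG-type resolution of the
spin/oscillator module for $\osp(2m+1|2n)$. arXiv:2611.29264.

\bibitem[Ko]{Ko} B. Kostant. Lie algebra cohomology and the generalized Borel--Weil
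theorem. \emph{Ann. of Math.} 74 (1961).

\bibitem[Le]{Le} J. Lepowsky. A generalization of the Bernstein--Gelfand--Gelfand
resolution. \emph{J. Algebra} 49 (1977).

\bibitem[MFF]{MFF} F. Malikov, B. Feigin, D. Fuks. Singular vectors in Verma modules over
Kac--Moody algebras. \emph{Funct. Anal. Appl.} 20 (1986).

\bibitem[Mi]{Mi} J. Mickelsson. Step algebras of semi-simple subalgebras of Lie algebras.
\emph{Rep. Math. Phys.} 4 (1973).

\bibitem[Mu]{Mu} A. Mudrov. Factorization of Shapovalov elements. Preprint, 2022.

\bibitem[OV]{OV} A. Okounkov, A. Vershik. A new approach to representation theory of
symmetric groups. \emph{Selecta Math.} 2 (1996).

\bibitem[Po]{Po} T. Popov. Parafermionic algebras, their modules and cohomologies.
arXiv:1402.7091.

\bibitem[SS]{SS} S. Sam, A. Snowden. Infinite rank spinor and oscillator representations.
arXiv:1604.06368.

\bibitem[SW]{SW} S. Sam, J. Weyman. Pieri resolutions for classical groups.
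\emph{J. Algebra} 329 (2011).

\bibitem[\v{S}V]{SV} \v{S}. \v{S}penko, M. Van den Bergh. Comparing the commutative and
non-commutative resolutions for determinantal varieties of skew symmetric and symmetric
matrices. arXiv:1511.07290.

\end{thebibliography}

\end{document}
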